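\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bc}{\mathbf c}
\newtheorem*{oldthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\title{The Algorithmic Phase Transition in Spiked Models\\ with Rotationally Invariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider estimating a vector $x$ with i.i.d.\ centered entries from
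\[
Y=\tfrac{\theta}{n}xx^\top+W,
\]
where $W$ is rotationally invariant with limiting spectral law $\mu$. Principal component analysis (PCA) succeeds above an explicit threshold $\theta_*(\mu)$. Nonlinear processing of the spectrum is known to improve message passing in this model, and it has been open whether this, or any other efficient method, lowers the threshold. We show that low-degree polynomials do not. For every sub-Gaussian prior and every regular $\mu$, no polynomial of degree $n^{c}$ improves on the trivial estimator when $\theta<\theta_*$. For the standard noise ensembles this holds up to degree $n^{1/12-\epsilon}$, even if the estimator may apply arbitrary functions to the spectrum.

We also locate the threshold for $r$ such matrices with correlated spikes. Each matrix enters through one number, a $\chi^2$-divergence $\chi_c$ between two spectral measures. Let $\Lambda$ be the largest eigenvalue of the matrix with entries $\rho_{cc'}^2\sqrt{\chi_c\chi_{c'}}\,\mathbf 1_{c\ne c'}$, where $\rho_{cc'}$ are the correlations of the spikes. If $\Lambda>1$, a weighted count of decorated paths achieves detection and weak recovery in polynomial time. If $\Lambda<1$, polynomials of degree $n^c$ fail at detection.
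\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spiked matrices with structured noise}

The computational limits of rank-one matrix estimation are well understood when the noise is Gaussian. For a centered prior, PCA works above the Baik--Ben Arous--P\'ech\'e transition \cite{BBP05}, and below it low-degree polynomials fail at both detection \cite{KWB22} and estimation \cite{SW25}. The best error of such polynomials is now known to be that of approximate message passing (AMP) \cite{MW25,Li26,FJSW26}. These results concern noise with independent entries. The standard model of dependent noise keeps the eigenvectors generic and lets the spectrum be arbitrary.

\begin{DEF}[Spiked model with rotationally invariant noise]\label{def-single}
We observe $Y=\frac\theta n xx^\top+W$, where $\theta>0$ and $W=O\diag(\lambda)O^\top$. The vector $x\in\R^n$ has i.i.d.\ entries of mean $0$ and variance $1$, and $O$ is Haar distributed on the orthogonal group $O(n)$. The eigenvalues $\lambda\in\R^n$ may be random or deterministic, and $x,O,\lambda$ are independent. We write $\bar x=x/\|x\|$.
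\end{DEF}

Suppose that the empirical law $\mu_n$ of $\lambda$ converges to a law $\mu$ with support $[a,b]$. Put
\[
g(z)=\int\frac{\mu(\mathrm dt)}{z-t},\qquad \theta_*=\frac1{g(b^+)}.
\]
Benaych-Georges and Nadakuditi \cite{BGN11} determined when PCA works.

\begin{oldthm}
Suppose also that the extreme eigenvalues of $W$ converge to $a$ and $b$. If $\theta>\theta_*$, the top eigenvalue of $Y$ converges to the solution $z>b$ of $\theta g(z)=1$. The squared inner product of its unit eigenvector with $\bar x$ converges to $-1/(\theta^2g'(z))>0$. If $\theta<\theta_*$, the top eigenvalue converges to $b$.
\end{oldthm}

Structured noise gives an algorithm more to work with. Barbier, Camilli, Mondelli and S\'aenz \cite{BCMS23} found that the direct extension of AMP to this model \cite{Fan22} is suboptimal, and that one gains by applying a nonlinear function to the eigenvalues of $Y$. Dudeja, Liu and Ma \cite{DLM24} derived the best such functions and proposed the resulting algorithm as the candidate optimal polynomial-time estimator. A related conjecture appears in \cite{BCXM25}, and \cite{CSB26} treats rectangular matrices.

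The optimality theorem of \cite{DLM24} covers iterative methods with a fixed number of steps. For a centered prior without side information such methods are uninformative at every $\theta$, so that theorem does not locate the threshold. We know of no earlier low-degree lower bound for this model with a general spectrum.

\subsection{Decorated paths and correlated spikes}

Li \cite{Li25} showed that the PCA threshold can be passed when one has two Gaussian matrices with correlated spikes. The method counts cycles and paths whose edges are \emph{decorated} by the matrix they are read from. Each decoration is weighted by its expected signal, and the threshold is where the top eigenvalue of a transfer matrix equals one. Related results for independent noise appear in \cite{YSL26,DHL26,GHL26}.

With structured noise, even one matrix supplies infinitely many decorations, since an edge can be read from $p(Y)$ for any function $p$. It is natural to treat one and several matrices together.

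\begin{DEF}[Several views]\label{def-multi}
Fix $r\ge1$. Under $\Pb$ we observe $Y_c=\frac{\theta_c}{n}x^c(x^c)^\top+W_c$ for $c\in[r]$. The rows $(x_i^1,\dots,x_i^r)$ are i.i.d.\ and centered, with $\E[x_i^cx_i^{c'}]=\rho_{cc'}$ and $\rho_{cc}=1$. The $W_c$ are as in Definition~\ref{def-single}, with limiting laws $\mu_c$. They are independent of each other and of the spikes. Under $\Qb$, each $Y_c$ is further conjugated by an independent Haar matrix.
\end{DEF}

The null $\Qb$ keeps all eigenvalues and erases the alignment of the spikes. Pure noise would be a degenerate null here, because for deterministic $\lambda$ the trace reveals the spike. A test achieves \emph{strong detection} if its errors under $\Pb$ and $\Qb$ tend to zero. A unit vector $\widehat x$ achieves \emph{weak recovery} of $x^c$ if $\liminf_n\E\langle\widehat x,\bar x^c\rangle^2>0$.

\begin{question}\label{question}
(1) For a single matrix with rotationally invariant noise, can an efficient algorithm achieve weak recovery below $\theta_*$? (2) Where is the computational threshold for several such matrices?
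\end{question}

\subsection{Main results and discussions}

We answer Question~\ref{question} within the low-degree framework. Our main result concerns one matrix.

\begin{thm}[Informal; see Theorem~\ref{thm-single}]
Let $r=1$ and $\theta<\theta_*$. No polynomial in $Y$ of degree at most $n^{c}$ estimates $\bar x\bar x^\top$ asymptotically better than the zero matrix. If the spectrum of $W$ is locally regular, the same holds for polynomials in the entries of arbitrary spectral functions of $Y$.
\end{thm}

For several views we may suppose that each is below its own PCA threshold. For a view with $\theta<\theta_*$ define
\begin{equation}\label{eq-chi}
\phi(t)=|1-\theta g(t+\mathrm i0)|^2,\qquad \chi=\int\Big(\frac1{\phi}-1\Big)^2\mathrm d\mu .
\end{equation}
The law $\phi^{-1}\mu$ is the limiting spectral measure of $Y$ in the direction $\bar x$ \cite[Lemma~1]{DLM24}, and $\chi$ is its $\chi^2$-divergence from $\mu$. Let $\Lambda$ be the largest eigenvalue of the $r\times r$ transfer matrix
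\begin{equation}\label{eq-T}
T_{cc'}=\rho_{cc'}^2\sqrt{\chi_c\chi_{c'}}\,\mathbf 1_{c\neq c'} .
\end{equation}

\begin{thm}[Informal; see Theorem~\ref{thm-alg}]
If $\Lambda>1$, a polynomial-time algorithm achieves strong detection and weak recovery.
\end{thm}

\begin{thm}[Informal; see Theorem~\ref{thm-multi}]
If $\Lambda<1$, no polynomial of degree at most $n^c$ strongly separates $\Pb$ and $\Qb$.
\end{thm}

Both halves of the proof build on \cite{Li25}. The algorithm uses its weighted decorated paths, with each edge now read from a polynomial $p_c(Y_c)$. Two consecutive edges from one view merge into a single spectral function, so consecutive views must differ. This is why $T$ has zero diagonal, and it suggests that decorations are useless when $r=1$.

For the lower bounds, \cite{Li25} reduces the problem to moments of the overlaps between two independent copies of the spikes, and compares them with the Gaussian case. That reduction needs Gaussian noise. We obtain a substitute by revealing the spectrum and expanding in spherical harmonics on $O(n)$. A second overlap then appears, which comes from the unknown signs of the eigenvectors. For $r=1$, the overlap of the spikes is so close to Gaussian that all nonconstant terms of the expansion are polynomially small. This lets us compare second moments under the planted and Haar laws, as an estimation bound requires.

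Several tools are borrowed. Expansions adapted to orthogonal symmetry are used for other low-degree problems in \cite{KMW24,LVM26}. The permanent estimate in Lemma~\ref{lem-gauss} follows a method of \cite{AGGS17,HN24}. The comparison of second moments adapts the proof of the level-$k$ inequalities \cite{OD14}. The noise bound for the algorithm uses Haagerup's argument \cite{Haa79,RX06} and a coupling from \cite{CM14}.

\begin{remark}
For Wigner noise, $\phi(t)=1-\theta t+\theta^2$ and $\chi=\theta^2/(1-\theta^2)$. With two views, $\Lambda=1$ becomes $\rho_{12}^4\theta_1^2\theta_2^2=(1-\theta_1^2)(1-\theta_2^2)$, which is the threshold of \cite{Li25}. With one view and a sufficiently sparse prior, exponential-time estimators succeed below $\theta_*$ \cite{LM19}. Some restriction on the estimator is therefore necessary.
\end{remark}

\begin{remark}
We determine the threshold, but not the optimal error above it, so that part of the conjectures in \cite{DLM24,BCXM25} remains open. For $r\ge2$ our lower bound concerns detection, as in \cite{Li25}. Our degree range is a small power of $n$, whereas degree $o(n)$ is known for Gaussian noise \cite{FJSW26}.
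\end{remark}

\subsection{Notation and paper organization}

We write $d_K$ for the Kolmogorov distance, and $\|\cdot\|$ for the Euclidean and operator norms. An event holds w.h.p.\ if its probability tends to one. In such a statement, $o(1)$ denotes a deterministic sequence tending to zero. The constant $C$ does not depend on $n$ and may change from line to line. The polynomials $h_j$ are the Hermite polynomials orthonormal under $\mathcal N(0,1)$. For $\bk\in\mathbb N^r$ we put $|\bk|=\sum_ck_c$ and $t^{\bk}=\prod_ct_c^{k_c}$, with $0^0=1$.

Section~\ref{sec-alg} presents the algorithm and Section~\ref{sec-analysis} analyzes it. Section~\ref{sec-lower} proves the lower bounds. Three auxiliary lemmas are proved in the appendices.

\section{Algorithmic results}\label{sec-alg}

The following assumptions are in force for every view throughout the paper.

\begin{assum}\label{assum}
\begin{enumerate}
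\item[(1)] The law of a row $(x_i^1,\dots,x_i^r)$ is sub-Gaussian and does not depend on $n$.
\item[(2)] The law $\mu$ has support $[a,b]$. Its density is H\"older continuous on $\R$, and is at least $C^{-1}((t-a)(b-t))^{C}$ on $[a,b]$.
\item[(3)] For some $\delta>0$, w.h.p.\ $d_K(\mu_n,\mu)\le n^{-\delta}$ and all $\lambda_i$ lie in $[a-n^{-\delta},b+n^{-\delta}]$.
\item[(4)] $0<\theta<\theta_*$.
\end{enumerate}
\end{assum}

Item (3) holds when the $\lambda_i$ are the quantiles of $\mu$ or are i.i.d.\ from $\mu$. By rigidity \cite{BEY14} it also holds for regular one-cut trace ensembles, including the GOE. For quantiles and for these ensembles, w.h.p.\ $d_K(\mu_n,\mu)\le n^{-\alpha}$ for every $\alpha<1$.

\subsection{The spectral weights of the spike}

Consider one view. Put $\theta_n=\theta\|x\|^2/n$ and $v=O^\top\bar x$. The vector $v$ is uniform on the sphere and independent of $\lambda$ and of the spikes. Fix a measurable diagonalization
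\[
\diag(\lambda)+\theta_nvv^\top=V\Gamma V^\top,\qquad \Gamma=\diag(\gamma_1,\dots,\gamma_n).
\]
With $U=OV$ and $w=V^\top v$ we have
\begin{equation}\label{eq-rotation}
Y=U\Gamma U^\top,\qquad Uw=\bar x .
\end{equation}
The weights $\omega_i=w_i^2$ sum to one and describe how the spike is spread over the eigenvectors of $Y$.

\begin{lemma}\label{lem-spectral}
The function $\phi$ lies between two positive constants and is H\"older continuous, and $\int\phi^{-1}\mathrm d\mu=1$. There is $c_0>0$ such that the following hold w.h.p.
\begin{enumerate}
\item[(1)] All $\gamma_i$ lie in $[a-o(1),b+o(1)]$, and their empirical law is within $o(1)$ of $\mu$ in $d_K$.
\item[(2)] There are $\widetilde\omega_i\ge0$ with $\max_i|n\widetilde\omega_i-1/\phi(\gamma_i)|=o(1)$ and
\[
\sum_i\widetilde\omega_i\gamma_i^j=\sum_i\omega_i\gamma_i^j\qquad\text{for all }0\le j\le n^{c_0}.
\]
\item[(3)] If w.h.p.\ $d_K(\mu_n,\mu)\le n^{-\alpha}$ for some $\alpha\in(0,1]$, then $\sum_i\omega_i^2\le n^{-\alpha+\epsilon}$ for each fixed $\epsilon>0$.
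\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-spectral}. Items (1) and (2) show that for each fixed polynomial $p$,
\begin{equation}\label{eq-nu}
\bar x^\top p(Y)\bar x\longrightarrow\int p\,\phi^{-1}\mathrm d\mu\quad\text{in probability}.
\end{equation}

\subsection{The path statistic and its guarantees}

Suppose $\Lambda>1$. Choose polynomials $p_c$ with $\int p_c\,\mathrm d\mu_c=0$ and $\int p_c^2\,\mathrm d\mu_c=1$, and put
\[
\xi_c=\int p_c\,\phi_c^{-1}\mathrm d\mu_c,\qquad K=\max_c\max_{t\in\operatorname{supp}\mu_c}|p_c(t)| .
\]
Approximating $\phi_c^{-1}-1$ by polynomials makes $\xi_c$ as close to $\sqrt{\chi_c}$ as we like. So we may assume that $\xi_c\ge0$ and that the matrix $\widetilde T_{cc'}=\xi_c\xi_{c'}\rho_{cc'}^2\mathbf 1_{c\ne c'}$ has top eigenvalue $\widetilde\Lambda>1$.

Let $e$ be a unit eigenvector for $\widetilde\Lambda$, and let $\star$ be a view with $e_\star\neq0$. If $\widetilde T$ is irreducible, every view qualifies. For odd $\ell\geq 3$, let $\mathcal J$ be the set of decorations $\bc=(c_1,\dots,c_\ell)$ with $c_1=c_\ell=\star$ and $c_t\ne c_{t+1}$ for all $t$. Define
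\[
\Xi(\bc)=\prod_{t=1}^\ell\xi_{c_t}\prod_{t=1}^{\ell-1}\rho_{c_tc_{t+1}},\qquad
\beta=\sum_{\bc\in\mathcal J}\Xi(\bc)^2,\qquad
M=\sum_{\bc\in\mathcal J}\Xi(\bc)\,p_{c_1}(Y_{c_1})\cdots p_{c_\ell}(Y_{c_\ell}).
\]
The entry $M_{ij}$ is a weighted sum over decorated walks from $i$ to $j$. Reversal preserves $\mathcal J$ and $\Xi$, so $M$ is symmetric. Since $\ell-1$ is even,
\[
\beta=\xi_\star^2(\widetilde T^{\ell-1})_{\star\star}\ge\xi_\star^2e_\star^2\widetilde\Lambda^{\ell-1}.
\]
Here $\xi_\star>0$ because $e_\star\ne0$. We can therefore fix a constant $\ell$ with
\begin{equation}\label{eq-ell}
(\ell+1+K\ell)\sqrt\beta\le\beta/8 .
\end{equation}

\begin{algorithm}[ht]
\caption{Detection and recovery by decorated paths}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $Y_1,\dots,Y_r$.
\STATE Compute $M$ and the span $E$ of its eigenvectors with eigenvalue above $\beta/4$.
\STATE If $E=\{0\}$, output $\Qb$. Otherwise output $\Pb$ and a uniformly random unit vector $\widehat x\in E$.
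\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop-alg}
Under $\Qb$, w.h.p.\ $\|M\|<\beta/4$. Under $\Pb$ there is a constant $R$ such that w.h.p.\ $\|M\|\le R$, $\dim E\le R$ and $\langle\bar x^\star,M\bar x^\star\rangle\ge\beta/2$.
\end{proposition}

\begin{thm}\label{thm-alg}
Suppose Assumption~\ref{assum} holds and $\Lambda>1$. Algorithm~\ref{alg} achieves strong detection and weak recovery of $x^\star$. It uses $O(1)$ matrix products and one eigendecomposition.
\end{thm}

\begin{proof}
Under $\Qb$, w.h.p.\ $E=\{0\}$. Under $\Pb$, let $\Pi_E$ be the projection onto $E$. Proposition~\ref{prop-alg} gives w.h.p.
\[
\beta/2\le\beta/4+R\|\Pi_E\bar x^\star\|^2 .
\]
On this event $E\neq\{0\}$, and the mean of $\langle\widehat x,\bar x^\star\rangle^2$ over the choice of $\widehat x$ is at least $\beta/(4R^2)$.
\end{proof}

\section{Statistical analysis of the path counts}\label{sec-analysis}

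\subsection{The noise term}

Let $\mathsf a_1,\dots,\mathsf a_r$ be free self-adjoint variables with laws $\mu_c$ in the reduced free product, and let $\tau$ be its trace.

\begin{lemma}\label{lem-free}
Let $(A_c)$ be $(W_c)$, or $(Y_c)$ under $\Qb$. For every noncommutative polynomial $q$, in probability
\[
\tfrac1n\tr q(A)\to\tau(q(\mathsf a)),\qquad \|q(A)\|\to\|q(\mathsf a)\| .
\]
\end{lemma}

\begin{proof}
For independent GOE matrices and free semicircular variables, this is the theorem of Schultz \cite{Sch05}. The $A_c$ have independent Haar eigenvectors. We can thus couple them with independent GOE matrices $G_c$ that have the same eigenvectors, with the eigenvalues in the same order.

Let $\psi_c$ be the continuous increasing map that carries the semicircle law to $\mu_c$, extended by constants. The support of $\mu_c$ is an interval and $A_c$ has no outliers, by Assumption~\ref{assum} or Lemma~\ref{lem-spectral}(1). Hence the ordered eigenvalues converge uniformly to the quantiles, and $\|A_c-\psi_c(G_c)\|\to0$. Approximating $\psi_c$ uniformly by polynomials completes the proof.
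\end{proof}

\begin{lemma}\label{lem-haag}
We have $\big\|\sum_{\bc\in\mathcal J}\Xi(\bc)\,p_{c_1}(\mathsf a_{c_1})\cdots p_{c_\ell}(\mathsf a_{c_\ell})\big\|\le(\ell+1+K\ell)\sqrt\beta$.
\end{lemma}

\begin{proof}
The free product acts on the span of a vacuum vector and of tensors $f_1\otimes\dots\otimes f_j$. Here $f_i\in L^2(\mu_{c_i})$ is centered and consecutive indices differ. Let $P_c$ project onto the tensors with $c_1=c$. Since $p_c$ is centered,
\[
p_c(\mathsf a_c)=\mathsf l_c+\mathsf d_c+\mathsf l_c^*,\qquad
\mathsf l_c=P_c\,p_c(\mathsf a_c)(1-P_c),\qquad \mathsf d_c=P_c\,p_c(\mathsf a_c)P_c .
\]
On the range of $1-P_c$, the operator $\mathsf l_c$ is the isometry $f\mapsto p_c\otimes f$.

For $c\ne c'$ we have $P_cP_{c'}=0$, so $(\mathsf d_c+\mathsf l_c^*)(\mathsf l_{c'}+\mathsf d_{c'})=0$. On expanding the product, only $\ell+1$ patterns $\mathsf l\cdots\mathsf l\,\mathsf l^*\cdots\mathsf l^*$ and $\ell$ patterns $\mathsf l\cdots\mathsf l\,\mathsf d\,\mathsf l^*\cdots\mathsf l^*$ survive.

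For distinct words $u$ of a given length, the operators $\mathsf l_u=\mathsf l_{u_1}\mathsf l_{u_2}\cdots$ are contractions with orthogonal ranges. Therefore
\[
\Big\|\sum_{u,u'}\mathsf l_uB_{uu'}\mathsf l_{u'}^*\Big\|^2\le\sum_{u,u'}\|B_{uu'}\|^2 .
\]
In a pattern of the first kind, $B_{uu'}$ is a single weight $\Xi(\bc)$, and the norm is at most $\sqrt\beta$. In a pattern of the second kind, $B_{uu'}$ is a weighted sum of the $\mathsf d_c$. These act on orthogonal subspaces and have norm at most $K$, so the norm is at most $K\sqrt\beta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-alg}}

The claim under $\Qb$ follows from Lemmas~\ref{lem-free} and~\ref{lem-haag} and \eqref{eq-ell}. Under $\Pb$, let $M_0$ be $M$ with each $Y_c$ replaced by $W_c$. In the same way, w.h.p.\ $\|M_0\|<\beta/4$. The matrix $M-M_0$ has bounded rank and the norms $\|Y_c\|$ are w.h.p.\ bounded. This gives the bounds on $\dim E$ and $\|M\|$.

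It remains to compute the signal. Below, all limits are in probability. The tuple $(W_c)$ is invariant under simultaneous conjugation and is independent of the spikes. So Lemma~\ref{lem-free} and concentration on the sphere give
\begin{equation}\label{eq-iso}
\langle\bar x^c,q(W)\bar x^{c'}\rangle\to\rho_{cc'}\,\tau(q(\mathsf a)).
\end{equation}
Expanding the powers of $Y_c$ gives a finite sum
\begin{equation}\label{eq-finite}
p_c(Y_c)=p_c(W_c)+\sum_{i,j}\alpha_{ij}\,W_c^i\bar x^c(\bar x^c)^\top W_c^j,
\end{equation}
whose coefficients $\alpha_{ij}$ converge to constants by \eqref{eq-iso}.

Call a \emph{$c$-vector} any fixed linear combination of vectors $q_1(W_{c_1})\cdots q_j(W_{c_j})\bar x^{c''}$ in which $j\ge1$, $c_1=c$, consecutive indices $c_i$ differ, and each $q_i$ is centered under $\mu_{c_i}$. By \eqref{eq-iso} and freeness, a $c'$-vector is asymptotically orthogonal to every spike, and to $W_c^j\bar x^c$ whenever $c\neq c'$. So \eqref{eq-finite} shows that $p_c(Y_c)$ maps a $c'$-vector with $c'\ne c$ to a $c$-vector, up to an error of norm $o(1)$.

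Next, $\bar x^{c'}-\rho_{cc'}\bar x^c$ is asymptotically orthogonal to every $W_c^j\bar x^c$. Its image under $p_c(Y_c)$ is thus also a $c$-vector up to $o(1)$. Finally, \eqref{eq-finite} gives $p_c(Y_c)\bar x^c=q(W_c)\bar x^c+o(1)$ for a fixed polynomial $q$, and $\int q\,\mathrm d\mu_c=\xi_c$ by \eqref{eq-nu} and \eqref{eq-iso}. Together these give
\[
p_c(Y_c)\bar x^{c'}=\xi_c\rho_{cc'}\bar x^c+(\text{a $c$-vector})+o(1).
\]
By induction from right to left, for $\bc\in\mathcal J$,
\[
p_{c_1}(Y_{c_1})\cdots p_{c_\ell}(Y_{c_\ell})\bar x^\star=\Xi(\bc)\bar x^\star+(\text{a $\star$-vector})+o(1).
\]
Hence $\langle\bar x^\star,M\bar x^\star\rangle\to\beta$. \qed

\section{Low-degree hardness in the subcritical regime}\label{sec-lower}

\subsection{Low-degree polynomial framework}

Failure of low-degree polynomials is standard evidence for computational hardness, though not a proof of it; see \cite{KWB22,SW25}. We also consider a larger class of estimators.

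\begin{DEF}
A measurable matrix-valued function $F$ has \emph{spectral degree} at most $D$ if, for every diagonal $\Gamma$, the entries of $F(U\Gamma U^\top)$ are polynomials of degree at most $2D$ in $U\in O(n)$.
\end{DEF}

This class contains all degree-$D$ polynomials in the entries of any collection of matrices $f_1(Y),f_2(Y),\dots$, where the functions $f_j$ may depend on the whole spectrum. For example, the projection onto the top eigenspace has spectral degree one.

\begin{thm}\label{thm-single}
Let $r=1$ and suppose Assumption~\ref{assum} holds. Then
\begin{equation}\label{eq-mmse}
\inf_F\ \E\|F(Y)-\bar x\bar x^\top\|_{\mathrm F}^2\ \ge\ 1-o(1)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(1)] The infimum is over polynomials of degree at most $n^{c_1}$, for a suitable constant $c_1>0$.
\item[(2)] W.h.p.\ $d_K(\mu_n,\mu)\le n^{-\alpha}$ for some $\alpha\in(2/3,1]$, and the infimum is over functions of spectral degree at most $n^{(3\alpha-2)/12-\epsilon}$, for any fixed $\epsilon>0$.
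\end{enumerate}
\end{thm}

The zero estimator has error $1$. For $\theta>\theta_*$, a multiple of the top eigenprojection has error bounded away from $1$ by \cite{BGN11}. So $\theta_*$ is the exact threshold for the class in (2). Case (1) also applies to each subcritical spike in a sum of finitely many independent spikes: condition on the others and absorb them into the coefficients of $F$.

Following \cite{BEH22}, we say that $f$ \emph{strongly separates} $\Pb$ and $\Qb$ if its standard deviations under both laws are $o(|\E_\Pb f-\E_\Qb f|)$.

\begin{thm}\label{thm-multi}
Suppose Assumption~\ref{assum} holds and $\Lambda<1$. There is $c_1>0$ such that no polynomial in $(Y_1,\dots,Y_r)$ of degree at most $n^{c_1}$ strongly separates $\Pb$ and $\Qb$.
\end{thm}

\subsection{The planted rotation model}

Let $z$ be the $n\times r$ matrix with columns $\sqrt n\,\bar x^c$, and put $\widehat\rho_{cc'}=\langle\bar x^c,\bar x^{c'}\rangle$. Let $\mathcal O$ be the $\sigma$-field generated by the unordered list of rows of $(x^1,\dots,x^r)$ and by the vectors $\lambda,v$ of all views. It determines $\Gamma_c$ and $\omega^c$ for every $c$.

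Let $\mathcal G\in\mathcal O$ be the event that the conclusions of Lemma~\ref{lem-spectral} hold in every view and that
\begin{equation}\label{eq-good}
\max_{i,c}|z_{ic}|\le\log n,\qquad \max_c\Big|\sum_iz_{ic}\Big|\le\sqrt n\log n,\qquad \widehat\rho_{cc'}=\rho_{cc'}+o(1).
\end{equation}
It holds w.h.p. From now on we condition on $\mathcal O$ and work on $\mathcal G$.

For probability vectors $\omega=(\omega^1,\dots,\omega^r)$, define a law $\Pb_\omega$ in three steps.
\begin{enumerate}
\item[(i)] Order the rows of $z$ uniformly at random.
\item[(ii)] Put $w_i^c=s_i^c\sqrt{\omega_i^c}$, with independent uniform signs $s_i^c$.
\item[(iii)] Draw each $U_c$ independently and uniformly from $\{U\in O(n):Uw^c=\bar x^c\}$, and put $Y_c=U_c\Gamma_cU_c^\top$.
\end{enumerate}
For the true weights, $\Pb_\omega$ is the conditional law of the spikes and the observations. Indeed, given $\mathcal O$ and the spikes, the matrix $U$ in \eqref{eq-rotation} is uniform subject to $Uw=\bar x$, and changing the signs of its columns does not change $Y$. Under $\Qb$, the $U_c$ are independent Haar matrices. We write $\langle\cdot,\cdot\rangle_{\mathrm H}$ and $\|\cdot\|_p$ for the inner product and norms under this Haar measure.

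Polynomials in $Y$ see only finitely many moments of the weights.

\begin{lemma}\label{lem-moments}
Suppose $\sum_i\omega_i^c(\gamma_i^c)^j=\sum_i\widetilde\omega_i^c(\gamma_i^c)^j$ for all $c$ and all $0\le j\le D$. Then every polynomial of degree at most $D$ in $(Y_c)$ has the same conditional mean given $z$ under $\Pb_\omega$ and $\Pb_{\widetilde\omega}$.
\end{lemma}

The proof is in Appendix~\ref{app-lower}. Next we recall some facts on spherical harmonics \cite{AH12}. Let $\mathcal H_k$ be the space of traceless symmetric $k$-tensors on $\R^n$, let $N_k$ be its dimension, and let $\Pi_k$ be the orthogonal projection onto it. These spaces are absolutely irreducible and pairwise inequivalent representations of $O(n)$. The Gegenbauer polynomials $P_k$, normalized by $P_k(1)=1$, satisfy
\begin{align}
tP_k(t)&=\tfrac{k+n-2}{2k+n-2}P_{k+1}(t)+\tfrac{k}{2k+n-2}P_{k-1}(t),\label{eq-rec}\\
\langle\Pi_ku^{\otimes k},\Pi_ku'^{\otimes k}\rangle&=\eta_kP_k(\langle u,u'\rangle),\qquad \eta_k=\prod_{j<k}\tfrac{n-2+j}{n-2+2j},\label{eq-zonal}
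\end{align}
for unit vectors $u,u'$. For $k\le n^{1/3}$ we have $\eta_k=1-o(1)$ and $N_k\le\binom{n+k-1}{k}\le2n^k/k!$.

Let primes denote independent copies. Put $R_c=\langle\bar x^c,\bar x'^c\rangle$ and
\[
a_\bk=\E\prod_cP_{k_c}(R_c),\qquad b^c_k=\E P_k(\langle w^c,w'^c\rangle).
\]

\begin{lemma}\label{lem-expand}
Let $f$ be a polynomial of degree at most $\Delta$ in each $U_c$, and let $\psi$ be a function of $z$. Then
\[
\E_\omega[\psi f]=\sum_{\bk\in\{0,\dots,\Delta\}^r}\langle f,L^\psi_\bk\rangle_{\mathrm H},\qquad
L_\bk^\psi(U)=\E_{z,s}\Big[\psi(z)\prod_cN_{k_c}P_{k_c}(\langle\bar x^c,U_cw^c\rangle)\Big].
\]
The $L_\bk^\psi$ are orthogonal for distinct $\bk$, and
\[
\|L_\bk^\psi\|_2^2=\E\Big[\psi(z)\psi(z')\prod_cP_{k_c}(R_c)\Big]\prod_cN_{k_c}b^c_{k_c}.
\]
\end{lemma}

\begin{proof}
Consider one view and fix $w$. Under Haar measure $Uw$ is uniform on the sphere. So the degree-$k$ harmonic component of the continuous function $u\mapsto\E[f(U)\mid Uw=u]$ is $N_k\langle f,P_k(\langle u,Uw\rangle)\rangle_{\mathrm H}$.

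By \eqref{eq-zonal}, $U\mapsto P_k(\langle u,Uw\rangle)$ is a matrix coefficient of $\mathcal H_k$. This representation does not occur in $(\R^n)^{\otimes j}$ for $j<k$, since a planar rotation by a small angle $\vartheta$ has eigenvalue $e^{\mathrm ik\vartheta}$ on $\mathcal H_k$. Hence the components with $k>\Delta$ vanish. Applying this in each view and averaging over $(z,s)$ gives the expansion.

The other claims follow from Schur orthogonality, which reads
\[
\big\langle P_k(\langle u,Uw\rangle),P_l(\langle u',Uw'\rangle)\big\rangle_{\mathrm H}=\mathbf 1_{k=l}\,N_k^{-1}P_k(\langle u,u'\rangle)P_k(\langle w,w'\rangle).\qedhere
\]
\end{proof}

We write $L_\bk$ when $\psi=1$.

\subsection{Gaussian approximation of the overlaps}

For a random $n\times r$ matrix $y$, define
\[
S_\bk(y)=\sum_\alpha\Big(\E\prod_{i,c}h_{\alpha_{ic}}(y_{ic})\Big)^2,
\]
where $\alpha$ ranges over the matrices in $\mathbb N^{n\times r}$ with column sums $\bk$.

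\begin{lemma}\label{lem-hermite}
For $n$ large, $|\bk|\le n^{1/3}$ and $k\le n^{1/3}$, we have
\[
0\le a_\bk\le2S_\bk(z)\prod_c\frac{k_c!}{n^{k_c}},\qquad
0\le b_k^c\le2\min\Big\{\frac{k!}{n^k}S_k(\sqrt n\,w^c),\ (k\kappa_c)^{k/2}\Big\},
\]
where $\kappa_c=\sum_i(\omega_i^c)^2$.
\end{lemma}

\begin{proof}
For $u\in\R^n$, let $H_k(u)$ be the Hermite tensor. Its entry at a tuple with multiplicities $\alpha$ is $\prod_i\sqrt{\alpha_i!}\,h_{\alpha_i}(u_i)$. It differs from $u^{\otimes k}$ by terms containing an identity factor, so $\Pi_kH_k(u)=\Pi_ku^{\otimes k}$. Write $z^c$ for the columns of $z$. By \eqref{eq-zonal},
\[
a_\bk\prod_c\eta_{k_c}n^{k_c}=\Big\|\E\bigotimes_c\Pi_{k_c}H_{k_c}(z^c)\Big\|^2\le\Big\|\E\bigotimes_cH_{k_c}(z^c)\Big\|^2=S_\bk(z)\prod_ck_c!.
\]
The same argument gives the first bound on $b_k^c$.

For the second, $\eta_kb_k^c=\|\Pi_k\E(w^c)^{\otimes k}\|^2\le\E\langle w^c,w'^c\rangle^k$. The inner product is a Rademacher sum of variance $\kappa_c$, so this moment is at most $(k\kappa_c)^{k/2}$.
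\end{proof}

The next lemma takes the place of the Lindeberg argument in \cite{Li25}. That argument needs independent rows, and ours are only exchangeable given $\mathcal O$. The first term in the exponent is the leading term for Gaussian rows.

\begin{lemma}\label{lem-gauss}
There are $C,\varepsilon_0>0$ depending only on $r$ with the following property. If $t\in[0,\infty)^r$ and $\varepsilon=(1+\log n)^2\max_ct_c\le\varepsilon_0$, then
\[
\sum_\bk t^\bk S_\bk(z)\le\exp\Big(n\sum_{c<c'}\widehat\rho_{cc'}^2t_ct_{c'}+C\varepsilon+Cn\varepsilon^3\Big).
\]
\end{lemma}

\begin{proof}
The recurrence $\sqrt{j+1}\,h_{j+1}(u)=uh_j(u)-\sqrt j\,h_{j-1}(u)$ gives
\begin{equation}\label{eq-hbound}
|h_j(u)|\le(1+|u|)^j .
\end{equation}
Fix an ordering of the rows. To row $i$ attach the vector $\varphi_i$ with coordinates $\prod_ct_c^{j_c/2}h_{j_c}(z_{ic})$, indexed by $\mathbf j\in\mathbb N^r$. Separating the coordinate $\mathbf j=0$, write $\varphi_i=(1,\varphi_i^\circ)$. By \eqref{eq-good} and \eqref{eq-hbound}, $\|\varphi_i^\circ\|^2\le C\varepsilon$. For a uniform permutation $\pi$,
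\[
\sum_\bk t^\bk S_\bk(z)=\Big\|\E\bigotimes_i\varphi_{\pi(i)}\Big\|^2=\frac1{n!}\operatorname{per}\big(\langle\varphi_i,\varphi_j\rangle\big)_{i,j\le n}.
\]

Let $\zeta$ be a standard complex Gaussian vector in the span of the $\varphi_i$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $\Sigma=\frac1n\sum_i\varphi_i\varphi_i^\top$. By Wick's formula, the permanent equals $\E\prod_i|\langle\zeta,\varphi_i\rangle|^2$. By the AM--GM inequality, this is at most $\E(\zeta^*\Sigma\zeta)^n$. A standard complex Gaussian has $2m$-th absolute moment $m!$, so
\begin{equation}\label{eq-perm}
\sum_\bk t^\bk S_\bk(z)\le\sum_{m_1+m_2+\dots=n}\ \prod_j\sigma_j^{m_j}\le\sigma_1^n\prod_{j\ge2}(1-\sigma_j/\sigma_1)^{-1}.
\end{equation}

Write $\Sigma=\left(\begin{smallmatrix}1&y^\top\\ y&\Sigma^\circ\end{smallmatrix}\right)$, where $y=\frac1n\sum_i\varphi_i^\circ$ and $\tr\Sigma^\circ\le C\varepsilon$. Then $\sigma_1\ge1$ and $\sum_{j\ge2}\sigma_j\le C\varepsilon$, so the last product in \eqref{eq-perm} is at most $e^{C\varepsilon}$. Moreover,
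\[
\sigma_1=1+y^\top(\sigma_1-\Sigma^\circ)^{-1}y\le1+(1+C\varepsilon)\|y\|^2 .
\]
We bound $\|y\|^2$ according to $|\mathbf j|$.
\begin{itemize}
\item The coordinates with $|\mathbf j|=1$ contribute at most $r\varepsilon/n$, by \eqref{eq-good}.
\item Those with a single entry $j_c=2$ vanish, because $\sum_iz_{ic}^2=n$.
\item The other coordinates with $|\mathbf j|=2$ contribute $\sum_{c<c'}\widehat\rho_{cc'}^2t_ct_{c'}\le C\varepsilon^2$.
\item Those with $|\mathbf j|\ge3$ contribute at most $C\varepsilon^3$.
\end{itemize}
Substituting in \eqref{eq-perm} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-single}}

Here $r=1$, so the Gaussian term in Lemma~\ref{lem-gauss} is absent. Put $A=(1+\log n)^2n^{1/3}$ and take $t=1/A$ in that lemma. This gives
\begin{equation}\label{eq-Sk}
S_k(z)\le CA^k\qquad\text{for all }k .
\end{equation}
We also need hypercontractivity on $O(n)$, proved in Appendix~\ref{app-lower}.

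\begin{lemma}\label{lem-hyper}
For $n$ large, $j\le n^{1/3}$ and $2\le p\le n$, every polynomial $f$ of degree at most $j$ on $O(n)$ satisfies $\|f\|_p\le2(p-1)^j\|f\|_2$.
\end{lemma}

The theorem reduces to the next statement, which holds for any spectrum.

\begin{proposition}\label{prop-single}
Fix $\epsilon>0$. Let $\omega$ be any probability vector, put $\kappa=\sum_i\omega_i^2$, and suppose $D\geq1$ satisfies $D^4\kappa\le n^{-2/3-\epsilon}$. For $n$ large, every $F$ of spectral degree at most $D$ satisfies
\[
\E_\omega\|F(Y)-\bar x\bar x^\top\|_{\mathrm F}^2\ge1-C\kappa .
\]
\end{proposition}

\begin{proof}
Put $\Delta=2D$. Since $\kappa\ge1/n$, we have $D\le n^{1/12}$, so the preceding lemmas apply. The hypothesis also gives
\begin{equation}\label{eq-small}
\Delta^4A^2\kappa\to0 .
\end{equation}

\emph{Step 1: second moments.} Let $f$ be an entry of $F$, viewed as a polynomial of degree at most $\Delta$ in $U$. Since $L_0=1$, Lemma~\ref{lem-expand} gives
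\[
\E_\omega f^2=\|f\|_2^2+\sum_{k=1}^{2\Delta}\langle f^2,L_k\rangle_{\mathrm H}.
\]
By Lemma~\ref{lem-hermite} and \eqref{eq-Sk},
\[
\|L_k\|_2^2=N_ka_kb_k\le CA^k(k\kappa)^{k/2}.
\]
Apply H\"older's inequality with $p=1+2\Delta/k$ and $p'=1+k/(2\Delta)$. The polynomial $L_k$ has degree at most $k$, so Lemma~\ref{lem-hyper} yields
\[
|\langle f^2,L_k\rangle_{\mathrm H}|\le\|L_k\|_p\|f\|_{2p'}^2
\le8\Big(\frac{2\Delta}k\Big)^k\Big(1+\frac k\Delta\Big)^{2\Delta}\|L_k\|_2\|f\|_2^2
\le C\big(2e^2\Delta A^{1/2}\kappa^{1/4}\big)^k\|f\|_2^2 .
\]
By \eqref{eq-small}, the sum over $k\geq 1$ is $o(1)\|f\|_2^2$. Writing $\|F\|_2^2=\sum_{i,j}\|F_{ij}\|_2^2$, we conclude that
\begin{equation}\label{eq-step1}
\E_\omega\|F\|_{\mathrm F}^2\ge\tfrac12\|F\|_2^2 .
\end{equation}

\emph{Step 2: correlation with the spike.} Apply Lemma~\ref{lem-expand} to $F_{ij}$ with $\psi=\bar x_i\bar x_j$. Note that $\sum_{i,j}\bar x_i\bar x_j\bar x_i'\bar x_j'=R^2$, where $R=\langle\bar x,\bar x'\rangle$. By the Cauchy--Schwarz inequality,
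\begin{equation}\label{eq-step2}
\big(\E_\omega\langle F,\bar x\bar x^\top\rangle\big)^2\le\|F\|_2^2\sum_{k=0}^\Delta N_kb_k\,\E[R^2P_k(R)].
\end{equation}
The odd terms vanish, because $w$ and $-w$ have the same law. Use \eqref{eq-rec} twice, and recall that all $a_j$ are nonnegative. This gives
\[
\E[R^2P_k(R)]\le a_{k+2}+\frac{2k+1}na_k+\frac{k^2}{n^2}a_{k-2},
\]
with the last term absent for $k=0$. The term $k=0$ in \eqref{eq-step2} is thus at most $CA^2/n^2+1/n\le2\kappa$. For $k\ge2$, Lemma~\ref{lem-hermite} and \eqref{eq-Sk} give
\[
N_k\E[R^2P_k(R)]\le Ck^2A^{k-2}\Big(\frac{A^4}{n^2}+\frac{A^2}n+1\Big)\le Ck^2A^{k-2}.
\]
Multiplying by $b_k\le2(k\kappa)^{k/2}$ bounds the $k$-th term by $C\kappa k^3(A^2\Delta\kappa)^{(k-2)/2}$. By \eqref{eq-small}, the sum in \eqref{eq-step2} is at most $C\kappa$.

Combining the two steps,
\[
\E_\omega\|F-\bar x\bar x^\top\|_{\mathrm F}^2\ge1-2\sqrt{C\kappa}\,\|F\|_2+\tfrac12\|F\|_2^2\ge1-2C\kappa.\qedhere
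\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-single}]
The loss is nonnegative and $\Pb(\mathcal G)\to1$. It therefore suffices to bound the conditional loss on $\mathcal G$.

In case (2), Lemma~\ref{lem-spectral}(3) gives $\kappa\le n^{-\alpha+\epsilon}$. Then $D^4\kappa\le n^{-2/3-3\epsilon}$, and Proposition~\ref{prop-single} applies to the true weights.

In case (1), take $c_1<\min\{c_0,1/12\}$ and $D\le n^{c_1}$. Given $z$, the loss is a polynomial in $Y$ of degree at most $2D\le n^{c_0}$. By Lemma~\ref{lem-moments}, we may replace $\omega$ by the weights $\widetilde\omega$ of Lemma~\ref{lem-spectral}(2). These have $\kappa\le C/n$, and Proposition~\ref{prop-single} applies again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-multi}}

Take $c_1<\min\{c_0,1/12\}$, with $c_0$ valid for all views. Let $f$ have degree at most $D\le n^{c_1}$. By Lemma~\ref{lem-moments}, we may compute $\E_\Pb[f\mid\mathcal O]$ with the weights $\widetilde\omega^c$. We claim that for these weights
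\begin{equation}\label{eq-adv}
\sum_{\bk\in\{0,\dots,2D\}^r}\|L_\bk\|_2^2\le C .
\end{equation}

Choose constants $\bar\chi_c>\chi_c$ and $\bar\Lambda<1$ such that, for $n$ large, the matrix $\widehat\rho_{cc'}^2\sqrt{\bar\chi_c\bar\chi_{c'}}\mathbf 1_{c\ne c'}$ has top eigenvalue at most $\bar\Lambda$.

We first bound the contribution of the signs. By Lemma~\ref{lem-spectral}, the numbers $n\widetilde\omega_i^c$ are bounded and $\frac1n\sum_i(n\widetilde\omega^c_i-1)^2\to\chi_c$. The coordinates of $w^c$ are independent and symmetric, and $h_2(u)^2=(u^2-1)^2/2$. So \eqref{eq-hbound} gives, for small $t$,
\[
\sum_kt^kS_k(\sqrt n\,w^c)=\prod_i\Big(1+\frac{t^2}2(n\widetilde\omega_i^c-1)^2+O(t^4)\Big)\le\exp\Big(\frac{n\bar\chi_ct^2}2+Cnt^4\Big).
\]
Taking $t^2=k/(n\bar\chi_c)$ and using Lemma~\ref{lem-hermite}, we get
\[
N_kb_k^c\le C\Big(\frac{en\bar\chi_c}k\Big)^{k/2}\qquad(k\le2D).
\]

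Now put $t_c=\sqrt{k_c\bar\chi_c/n}$. Lemmas~\ref{lem-expand} and~\ref{lem-hermite} and the bound $k!\le e\sqrt{k+1}\,(k/e)^k$ give
\[
\|L_\bk\|_2^2\le CS_\bk(z)\prod_c\frac{k_c!}{n^{k_c}}\Big(\frac{en\bar\chi_c}{k_c}\Big)^{k_c/2}
\le Ce^{-|\bk|/2}\,t^\bk S_\bk(z)\prod_c\sqrt{k_c+1}.
\]
For this $t$, the error $C\varepsilon+Cn\varepsilon^3$ in Lemma~\ref{lem-gauss} is $o(1)$. Its main term is
\[
\frac12\sum_{c\neq c'}\widehat\rho_{cc'}^2\sqrt{\bar\chi_c\bar\chi_{c'}}\sqrt{k_ck_{c'}}\le\frac{\bar\Lambda|\bk|}2 .
\]
Hence $\|L_\bk\|_2^2\le Ce^{-(1-\bar\Lambda)|\bk|/2}\prod_c\sqrt{k_c+1}$, which proves \eqref{eq-adv}.

By Lemma~\ref{lem-expand} and \eqref{eq-adv}, we have $\E_\Pb[f\mid\mathcal O]^2\le C\,\E_\Qb[f^2\mid\mathcal O]$ on $\mathcal G$. The variables generating $\mathcal O$ have the same law under both hypotheses. Therefore
\begin{equation}\label{eq-cond}
\E_\Pb[f\mathbf 1_{\mathcal G}]^2\le C\,\E_\Qb[f^2].
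\end{equation}
Suppose $f$ strongly separates $\Pb$ and $\Qb$. Normalize it so that $\E_\Qb f=0$ and $\E_\Pb f=1$. Then $\E_\Qb f^2\to0$ and $\E_\Pb f^2\to1$. The second limit gives $\E_\Pb[f\mathbf 1_{\mathcal G^c}]\to0$, so the left side of \eqref{eq-cond} tends to $1$. The right side tends to $0$, a contradiction. \qed

\appendix

\section{Supplementary proofs in Section~\ref{sec-alg}}\label{app-spectral}

\begin{proof}[Proof of Lemma~\ref{lem-spectral}]
The density of $\mu$ is H\"older and compactly supported. So $g$ extends to a bounded H\"older function on the closed upper half-plane, by the Plemelj--Privalov theorem. The function $1-\theta g$ has no zero there. Indeed, $\operatorname{Im}g\neq0$ in the open half-plane and on $(a,b)$, while $g<0$ on $(-\infty,a]$ and $\theta g\le\theta/\theta_*<1$ on $[b,\infty)$. Since $g\to0$ at infinity,
\begin{equation}\label{eq-stable}
\inf|1-\theta g|>0 .
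\end{equation}
This gives the stated regularity of $\phi$. On the real axis, $\operatorname{Im}\frac g{1-\theta g}=\phi^{-1}\operatorname{Im}g$. Collapsing a contour onto $[a,b]$ shows that for every polynomial $p$,
\begin{equation}\label{eq-contour}
\frac1{2\pi\mathrm i}\oint\frac{p\,g}{1-\theta g}\,\mathrm dz=\int p\,\phi^{-1}\mathrm d\mu .
\end{equation}
The case $p=1$ gives $\int\phi^{-1}\mathrm d\mu=1$.

Put $G(z)=\sum_iv_i^2/(z-\lambda_i)$. The Sherman--Morrison formula gives
\begin{equation}\label{eq-SM}
\sum_i\frac{\omega_i}{z-\gamma_i}=\frac{G(z)}{1-\theta_nG(z)} .
\end{equation}

\emph{Item (1).} We may assume $\delta\le1/3$. W.h.p.\ $|\theta_n-\theta|\le n^{-\delta}$. Also w.h.p., with the $\lambda_i$ in increasing order, all partial sums $\sum_{i\le j}v_i^2$ are within $n^{-1/3}$ of $j/n$. Then $\sum_iv_i^2\delta_{\lambda_i}$ is within $2n^{-\delta}$ of $\mu$ in $d_K$.

Let $d=\lceil n^{c_0}\rceil$ and $\eta=d^{-2}$, with $c_0$ small. Integration by parts gives
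\begin{equation}\label{eq-G}
|G(z)-g(z)|\le C\eta^{-2}n^{-\delta}\qquad\text{when }\operatorname{dist}(z,[a,b])\ge\eta/2 .
\end{equation}
In particular $\theta_nG(b+\eta/2)<1$, so $Y$ has no eigenvalue above $b+\eta/2$. By interlacing, it has none below $a-n^{-\delta}$, and its empirical spectral law is within $2n^{-\delta}$ of $\mu$ in $d_K$. This proves (1). The Wasserstein distance between these two laws is then at most $Cn^{-\delta}$.

\emph{Item (2).} For a polynomial $p$ of degree at most $d$, write $\|p\|=\max_{[a,b]}|p|$. By Bernstein's lemma, $|p|\le C\|p\|$ within complex distance $2\eta$ of $[a,b]$. By Cauchy's estimate, $|p'|\le C\|p\|/\eta$ within distance $\eta$. Thus $|p|\ge\|p\|/2$ on a subinterval of $[a,b]$ of length $\eta/C$.

Assumption~\ref{assum}(2) now gives $\int p^2\mathrm d\mu\ge2\eta^{C_1}\|p\|^2$ for a constant $C_1$ independent of $c_0$, when $n$ is large. If $c_0$ is small enough, the Wasserstein bound yields
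\begin{equation}\label{eq-gram}
\frac1n\sum_ip(\gamma_i)^2\ge\eta^{C_1}\|p\|^2 .
\end{equation}
Consider the linear functional
\[
\mathcal L(p)=\sum_i\Big(\omega_i-\frac1{n\phi(\gamma_i)}\Big)p(\gamma_i).
\]
Integrate \eqref{eq-SM} against $p$ along the curve at distance $\eta$ from $[a,b]$. By \eqref{eq-stable}, \eqref{eq-contour} and \eqref{eq-G}, the sum $\sum_i\omega_ip(\gamma_i)$ is within $C\eta^{-2}n^{-\delta}\|p\|$ of $\int p\phi^{-1}\mathrm d\mu$. Let $\varsigma\in(0,1]$ be a H\"older exponent of $\phi$. By the Wasserstein bound, $\frac1n\sum_ip(\gamma_i)/\phi(\gamma_i)$ is within $C\eta^{-1}n^{-\varsigma\delta}\|p\|$ of the same integral. Hence
\[
|\mathcal L(p)|\le C\eta^{-2}n^{-\varsigma\delta}\|p\| .
\]

By \eqref{eq-gram}, there is a polynomial $q$ of degree at most $d$ with $\frac1n\sum_iq(\gamma_i)p(\gamma_i)=\mathcal L(p)$ for all such $p$. Taking $p=q$ gives $\|q\|\le C\eta^{-2-C_1}n^{-\varsigma\delta}$, which is $o(1)$ for small $c_0$. The weights
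\[
\widetilde\omega_i=\frac1n\Big(\frac1{\phi(\gamma_i)}+q(\gamma_i)\Big)
\]
are positive and have the required properties.

\emph{Item (3).} We may assume $\epsilon<\alpha$. Now let $\eta=n^{-\alpha+\epsilon/2}$, and let $z=E+\mathrm i\eta$ with $E\in\eta\mathbb Z\cap[a-1,b+1]$. The function $g_n(z)=\frac1n\sum_i(z-\lambda_i)^{-1}$ satisfies $|g_n-g|\le\pi n^{-\alpha}/\eta=o(1)$ at these points.

Write $v=\zeta/\|\zeta\|$ with $\zeta$ standard Gaussian. In the sum $\frac1n\sum_i(\zeta_i^2-1)/(z-\lambda_i)$, each coefficient has modulus at most $1/(n\eta)$. Their squared moduli add up to $|\operatorname{Im}g_n(z)|/(n\eta)\le Cn^{-\epsilon/2}$. Bernstein's inequality and a union bound show that w.h.p.\ $G=g+o(1)$ at all these points.

By \eqref{eq-stable}, both sides of \eqref{eq-SM} are then bounded there. Choose $E$ within $\eta$ of $\gamma_i$ and take imaginary parts to get $\omega_i\le C\eta$. Hence $\sum_i\omega_i^2\le C\eta\le n^{-\alpha+\epsilon}$.
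\end{proof}

\section{Supplementary proofs in Section~\ref{sec-lower}}\label{app-lower}

\begin{proof}[Proof of Lemma~\ref{lem-moments}]
The views are independent given $z$, so it suffices to treat one view. Put $u=\bar x$ and $P=I-uu^\top$. Given $z$ and $w$, the matrix $Y$ has the law of $VBV^\top$. Here $V$ is Haar distributed on the stabilizer of $u$, and $B=U\Gamma U^\top$ for any fixed $U$ with $Uw=u$.

Averaging a polynomial of degree at most $D$ over $V$ gives an $O(n-1)$-invariant polynomial in $B$ of degree at most $D$. By the first fundamental theorem for the orthogonal group \cite{Pro76}, it is a polynomial in $u^\top B(PB)^{j-1}u$ and $\tr\big((PB)^j\big)$ for $1\le j\le D$. Expanding $P$ turns these into polynomials in $\tr B^j=\sum_i\gamma_i^j$ and $u^\top B^ju=\sum_i\omega_i\gamma_i^j$ for $j\le D$. These numbers are the same for $\omega$ and $\widetilde\omega$.
\end{proof}

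\begin{proof}[Proof of Lemma~\ref{lem-hyper}]
With the Hilbert--Schmidt metric, $SO(n)$ has Ricci curvature $(n-2)/4$ \cite[Appendix~F]{AGZ10}. Let $\mathcal D$ be its Laplacian. By the Bakry--\'Emery criterion and Gross's theorem \cite[Chapter~5]{BGL14},
\[
\|e^{t\mathcal D}f\|_p\le\|f\|_2\qquad\text{for }t=\frac{2\log(p-1)}{n-2}.
\]

The operator $-2\mathcal D$ acts on matrix coefficients of $(\R^n)^{\otimes j}$ through the Casimir operator
\[
j(n-1)+2\sum_{s<s'}(\mathsf F_{ss'}-\mathsf C_{ss'}).
\]
Here $\mathsf F_{ss'}$ swaps two factors, and $\mathsf C_{ss'}\succeq0$ contracts them and reinserts the identity. So $-\mathcal D$ preserves the polynomials of degree at most $j$, and its eigenvalues on them are at most $j(j+n-2)/2$. Writing $f=e^{t\mathcal D}e^{-t\mathcal D}f$ gives
\[
\|f\|_p\le(p-1)^{j+j^2/(n-2)}\|f\|_2
\]
on each component of $O(n)$. Combining the two components costs a factor $\sqrt2$. In the stated range, $(p-1)^{j^2/(n-2)}\le\sqrt2$ for $n$ large.
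\end{proof}

\end{document}
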